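# Dirac scattering with noncommutative time: unitarity at arbitrary coupling, and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the scattering operator of the Dirac equation with a Moyal potential $v\star\Psi$ when time does not commute with space. There is no cutoff and no smallness assumption. For scalar potentials, the case proposed by Lechner and Verch, it is unitary and implementable in Fock space at every real coupling. For general potentials in four dimensions, asymptotic completeness holds if and only if two explicit self-adjoint operators have no eigenvalues. This is true for generic gauge potentials, but not for all. We give an explicit one whose scattering operator is unitary at every real coupling except one. At that coupling, some particles are accelerated forever with probability arbitrarily close to 1.

## 1. Introduction

### 1.1 The problem and previous results

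Let $\theta$ be a real antisymmetric matrix. The Moyal product on $\mathbb R^{1+d}$ is defined by
$$\widehat{f\star g}(k)=(2\pi)^{-(d+1)/2}\int \hat f(k-l)\,\hat g(l)\,e^{-\frac i2k_\mu\theta^{\mu\nu}l_\nu}\,dl .$$
If some $\theta^{0j}\ne0$, the equation $Df+\lambda\, w\star f=0$ is nonlocal in time, with unbounded range. Lechner and Verch [1, 2] proposed to regard its scattering operator as the dynamics, and to obtain quantum observables from it by Bogoliubov's formula. The following was known.

- For commutative time, Borris and Verch [3] constructed the Dirac scattering operator for Moyal potentials and implemented it in Fock space.
- For noncommutative time, [1] replaces $w\star$ by an operator with smooth compactly supported kernel and takes $\lambda$ small, depending on the cutoff. Removal of the cutoff is considered for the first-order term (see also Borris [4]). The full Moyal problem is left open.
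- Fewster [5] treats perturbations confined to a compact region, for all couplings outside a discrete set. Finster, Murro and Schmid [6] treat retarded kernels and small kernels of short time range. Neither class contains the Moyal potential.
- Balachandran, Govindarajan, Molina and Teotonio-Sobrinho [7] observed that right multiplication by the time coordinate is an evolution parameter for the Moyal Schrödinger equation. Our change of variables in Section 2 is a form of this observation. It does not settle the scattering problem, because the norm of the resulting potential does not decay in time.
- In perturbative quantum field theory, naive Feynman rules violate unitarity [8], while other prescriptions are formally unitary [9].

To my knowledge, no scattering operator has been rigorously constructed for the equation of [1] without cutoffs, at any nonzero coupling.

### 1.2 Results

Let $\mathcal H=L^2(\mathbb R^d,\mathbb C^N)$ and $H_0=\alpha\cdot p+m\beta$, with $m\ge0$ and the usual Dirac matrices. Put
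$$\omega=(p^2+m^2)^{1/2},\qquad \epsilon=H_0/\omega,\qquad P_\pm=\tfrac12(1\pm\epsilon).$$
For a Schwartz function $v$ on $\mathbb R^{1+d}$ with Hermitian matrix values, consider
$$i\partial_t\Psi=H_0\Psi+v\star\Psi. \tag{1}$$
The Dirac equation of [1] is the case $v=\lambda\beta w$ with $w$ real. A gauge potential is $v=A_0+\alpha^jA_j$.

A *bounded solution* is a distributional solution in $L^\infty(\mathbb R,\mathcal H)$. It is *free at $\pm\infty$, with asymptote $u$*, if $\|\Psi(t)-e^{-itH_0}u\|\to0$ as $t\to\pm\infty$. We call $v$ *complete* if every bounded solution is free at both ends.

**Theorem A.** Let $d\ge1$, and let $\theta$ and $v$ be arbitrary.

1. For each $u\in\mathcal H$ and each sign, exactly one bounded solution is free at $\pm\infty$ with asymptote $u$. This remains true if a Schwartz source is added to (1). Taking $u=0$ then gives the advanced and retarded Green operators.
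2. For the solution of (1) with asymptote $u$ at $-\infty$, the weak limit $Su=\lim_{t\to+\infty}e^{itH_0}\Psi(t)$ exists. The operator $S=S(v)$ is a contraction, and $[P_+,S]$ is Hilbert–Schmidt. If $v$ is complete, $S$ is unitary and is unitarily implemented in the Fock space of the free Dirac field.
3. If $v$ anticommutes with every $\alpha^j$, then $v$ is complete. This covers scalar and pseudoscalar potentials of any strength.
4. For every $v$ and all sufficiently small real $\lambda$, the potential $\lambda v$ is complete and the Born series of $S(\lambda v)$ converges in norm. There is a self-adjoint operator $X(v)$ on Fock space such that the field operators $\boldsymbol\psi^*(u)$ satisfy Bogoliubov's formula
$$\tfrac{d}{d\lambda}\,\boldsymbol\psi^*(S(\lambda v)u)\big|_{\lambda=0}=-i\,[X(v),\boldsymbol\psi^*(u)].$$

Now let $d=3$ and $N=4$, and let $\theta$ be invertible. Choose an inertial frame and a unit of length in which
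$$\theta^{03}=1,\qquad\theta^{12}=b\neq0, \tag{2}$$
and the other entries above the diagonal vanish. On $\mathfrak h=L^2(\mathbb R^2_{y,z},\mathbb C^4)$ put
$$q^0=y,\qquad q^3=-i\partial_y,\qquad q^1=z,\qquad q^2=-ib\,\partial_z .$$
Then $[q^\mu,q^\nu]=i\theta^{\mu\nu}$. Write $v(q)$ for the Weyl quantization of $v$, and define
$$F=q^3-\alpha^3q^0+v_\parallel(q),\qquad v_\parallel=\tfrac12(v+\alpha^3v\alpha^3).$$
Let $F_\pm$ be the restriction of $F$ to the subspace $\mathfrak h_\pm$ on which $\alpha^3=\pm1$. For a gauge potential,
$$F_\pm=q^3\mp q^0+(A_0\pm A_3)(q).$$
These are the covariant coordinates associated with the two principal null directions of $\theta$.

**Theorem B.** Assume (2).

1. The potential $v$ is complete if and only if neither $F_+$ nor $F_-$ has an eigenvalue.
2. If exactly one of them has an eigenvalue, then $\inf_{\|u\|=1}\|Su\|=0$. In particular, $S$ is not unitary.
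3. Let $\mathfrak m$ be any real vector space of Hermitian matrices. For a dense $G_\delta$ set of $v\in\mathcal S(\mathbb R^4,\mathfrak m)$, the potential $\lambda v$ is complete for every real $\lambda$.

**Corollary C.** Assume (2) with $b=1$, and let
$$A_0(t,x)=8\,(t^2+t+x_3^2-x_3)\,e^{-t^2-|x|^2},$$
where $x_3$ is the third spatial coordinate. Then $S(\lambda A_0)$ is unitary and implementable for every real $\lambda\ne1$. For $\lambda=1$, $\inf_{\|u\|=1}\|Su\|=0$.

This failure is invisible in perturbation theory, so it differs from that of [8]. The mechanism is as follows. A particle of momentum $p$ meets the potential near the time $\theta^{0j}p_j/2$, a shift of the kind found in [10]. If the potential accelerates the particle at the right rate, the meeting never ends.

Section 4.3 proves a counterpart of Theorem A(3) for the charged Klein–Gordon field. We do not treat two-sided potentials such as $w\star f+f\star w$. When both $F_\pm$ have eigenvalues, completeness fails, but we do not decide whether $S$ is unitary.

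We use two standard facts about the vacuum representation of the Dirac field.

- A unitary $S$ is implementable if and only if $[P_+,S]$ is Hilbert–Schmidt [11].
- If $B$ is bounded and self-adjoint and $[P_+,B]$ is Hilbert–Schmidt, its normal-ordered second quantization $X$ is self-adjoint, and $e^{isX}\boldsymbol\psi^*(u)e^{-isX}=\boldsymbol\psi^*(e^{isB}u)$ [12].

## 2. A momentum-dependent time

### 2.1 The transformed equation

Write $\Psi(t,p)$ for the spatial Fourier transform, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\zeta=(\theta^{0j})_j$, and let $\vartheta$ be the spatial block of $\theta$. Define
$$(\mathcal T\Psi)(t,p)=\Psi(t-\tfrac12\zeta\cdot p,\,p),\qquad \rho_t=\langle t-\zeta\cdot p\rangle^{-1},\qquad \tau=e^{\frac i2(\zeta\cdot p)H_0}.$$
The map $\mathcal T$ is an automorphism of $\mathcal S$ and of $\mathcal S'$, and it commutes with $\partial_t$ and $H_0$. In full Fourier space it multiplies by $e^{-ik_0\zeta\cdot p/2}$. For $k=(k_0,p)$ and $l=(l_0,p')$,
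$$k_0\,\zeta\cdot p+k\theta l-l_0\,\zeta\cdot p'=(k_0-l_0)\,\zeta\cdot(p+p')+p\vartheta p'.$$
The right side depends on $k_0,l_0$ only through $k_0-l_0$. Hence (1) is equivalent, for $\psi=\mathcal T\Psi$, to
$$i\partial_t\psi=(H_0+V(t))\psi, \tag{3}$$
where $V(t)$ is the self-adjoint operator with kernel
$$V(t,p,p')=(2\pi)^{-d/2}\,\tilde v\big(t-\tfrac12\zeta\cdot(p+p'),\,p-p'\big)\,e^{-\frac i2p\vartheta p'} . \tag{4}$$
Here $\tilde v$ is the spatial Fourier transform of $v$.

For $k\ge0$, let $\mathcal A^k$ consist of the matrix kernels, smooth in $t$ and measurable in $p,p'$, that satisfy
$$|\partial_t^jA(t,p,p')|\le C_{jM}\,\langle p\rangle^{-k}\langle p-p'\rangle^{-M}\langle t-\zeta\cdot p\rangle^{-M}\qquad\text{for all }j,M.$$
Then $V\in\mathcal A^0$. Peetre's inequality, Schur's test and the bound $\langle t\rangle\le C\langle p\rangle\langle t-\zeta\cdot p\rangle$ give three properties.

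- **(A1)** $\mathcal A^k\mathcal A^l\subset\mathcal A^{k+l}$. Each $\mathcal A^k$ is stable under $\partial_t$ and under composition with bounded functions of momentum.
- **(A2)** If $A\in\mathcal A^k$, then $\|\rho_t^{-M}A(t)\rho_t^{-M}\|\le C_M\langle t\rangle^{-k}$.
- **(A3)** If $A\in\mathcal A^{d+2}$, then $\|A(t)\|_{\rm HS}\le C\langle t\rangle^{-2}$.

The Dyson series gives a unitary propagator $U(t,s)$ for (3). Iterated commutators of $V(t)$ and $e^{-itH_0}$ with $x$ and $p$ are bounded, locally uniformly in $t$. The series therefore converges in every weighted Sobolev space, and Schwartz data give solutions in $C^1(\mathbb R,\mathcal S)$.

**Lemma 1.** $\Psi$ is a bounded solution if and only if $\psi=\mathcal T\Psi$ has the form $U(t,0)\psi_0$ with $\psi_0\in\mathcal H$. In that case $\Psi\in C(\mathbb R,\mathcal H)$ and
$$\|\tau e^{itH_0}\Psi(t)-e^{2itH_0}\psi(2t)\|\le\int\langle s-2t\rangle^{-2}\,\|\rho_s^{-2}V(s)\psi(s)\|\,ds. \tag{5}$$

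*Proof.* Let $\psi(t)=U(t,0)\psi_0$. For almost every $p$,
$$\big(\tau e^{itH_0}\Psi(t)-e^{2itH_0}\psi(2t)\big)(p)=-i\int_{2t}^{\,t+\zeta\cdot p/2}e^{isH_0(p)}(V\psi)(s,p)\,ds .$$
The upper limit is the midpoint of $2t$ and $\zeta\cdot p$. Thus $|s-2t|\le|s-\zeta\cdot p|$ on the range of integration, and Minkowski's inequality gives (5). Boundedness follows from (A2), and continuity from dominated convergence.

Conversely, let $\Psi$ be a bounded solution, and put $\psi_L=\langle p/L\rangle^{-1}\psi$ for $L\ge1$. A change of the time variable gives
$$\int\langle t/L\rangle^{-2}\|\psi_L(t)\|^2dt\le C\int\langle t/L\rangle^{-2}\|\Psi(t)\|^2dt\le C'L. \tag{6}$$
The function $\psi_L$ solves (3) with $V$ replaced by $\langle p/L\rangle^{-1}V\langle p/L\rangle$. By Schur's test, this differs from $V$ by $O(1/L)$ in norm, uniformly in $t$. Duhamel's formula and Gronwall's inequality give $\|\psi_L(t)\|\le C\|\psi_L(s)\|$ for $|t|,|s|\le L$.

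Averaging over $s$ and using (6), we get $\|\psi_L(t)\|\le C$ for $|t|\le L$, with $C$ independent of $L$. Letting $L\to\infty$ shows that $\psi\in L^\infty(\mathbb R,\mathcal H)$. Hence $\psi(t)=U(t,0)\psi_0$. ∎

### 2.2 Free and runaway solutions

If $u$ has compact momentum support, then $\|V(t)e^{-itH_0}u\|=O(t^{-2})$ by (A2). Cook's argument gives isometries
$$\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}U(0,t)e^{-itH_0}.$$
We call $\mathcal N_\pm=\ker\Omega_\pm^*$ the *runaway subspaces*.

Taking adjoints gives $e^{itH_0}\psi(t)\rightharpoonup\Omega_\pm^*\psi_0$. Estimate (5) also holds with a compactly supported cutoff $\chi(p)$ inserted in both norms, and $\|\chi\rho_s^{-2}V(s)\|\to0$. Hence
$$e^{itH_0}\Psi(t)\rightharpoonup\tau^*\Omega_\pm^*\psi_0\qquad(t\to\pm\infty). \tag{7}$$

**Lemma 2.** Let $\psi(t)=U(t,0)\psi_0$ and $\Psi=\mathcal T^{-1}\psi$.

(a) If $\psi_0\in\mathcal N_\pm$, then
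$$\lim_{r\to\infty}\ \limsup_{t\to\pm\infty}\ \|\mathbf 1(|t-\zeta\cdot p|>r)\,\psi(t)\|=0 .$$

(b) If $\psi_0\in\mathcal N_\pm$ and $\|\psi_0\|=1$, there is $h>0$ such that, for all large $\pm t$,
$$\tfrac12\le\|\psi(t+h)-e^{-ihH_0}\psi(t)\|\le\int_t^{t+h}\|V(s)\psi(s)\|\,ds .$$

(c) $\Psi$ is free at $\pm\infty$ if and only if $\psi_0\in\operatorname{Ran}\Omega_\pm$.

*Proof.* We take the upper sign. The other is symmetric.

(a) We split into outgoing and incoming parts, as in Enss's method [13]. Fix $t>0$ and let $\chi=\mathbf 1(\zeta\cdot p<t-r)$. For $s\ge t$ we have $\|\chi V(s)\|\le C(s-t+r)^{-2}$. Since $\chi e^{isH_0}\psi(s)\rightharpoonup0$, integrating from $t$ to $\infty$ gives $\|\chi\psi(t)\|\le C/r$.

For $\chi'=\mathbf 1(\zeta\cdot p>t+r)$, integrating from $0$ to $t$ gives $\|\chi'\psi(t)\|\le\|\chi'\psi_0\|+C/r$. The first term tends to zero as $t\to\infty$.

(b) Choose $r$ so that the limit superior in (a) is below $1/4$, and put $h=3r$. For large $t$, the cutoff $\chi=\mathbf 1(|t+h-\zeta\cdot p|\le r)$ satisfies
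$$\|\chi\psi(t+h)\|\ge\tfrac34,\qquad\|\chi e^{-ihH_0}\psi(t)\|\le\tfrac14 .$$
This proves the first inequality. The second is Duhamel's formula.

(c) If $\psi_0\in\operatorname{Ran}\Omega_+$, then $e^{itH_0}\psi(t)$ converges in norm, so $\|\rho_t\psi(t)\|\to0$. By (5) and (A2), $\Psi$ is free at $+\infty$.

For the converse, we may subtract the component of $\psi_0$ in $\operatorname{Ran}\Omega_+$ and assume $\psi_0\in\mathcal N_+$. If $\Psi$ is free, then $\|\Psi(t)\|\to0$ by (7). For every $r$,
$$\int_t^{t+1}\|\mathbf 1(|s-\zeta\cdot p|\le r)\psi(s)\|^2ds\le\int_{|s-t/2|\le r+1}\|\Psi(s)\|^2ds\longrightarrow0 .$$
By (a) and conservation of the norm, $\psi_0=0$. ∎

**Proof of Theorem A(1).** By Lemma 2(c) and (7), the unique solution with asymptote $u$ corresponds to $\psi_0=\Omega_\pm\tau u$. For a source $f$, add to $\psi$ the function
$$-i\int_{\pm\infty}^tU(t,s)(\mathcal Tf)(s)\,ds .$$
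Estimate (5), with $V\psi+\mathcal Tf$ in place of $V\psi$, shows that its image under $\mathcal T^{-1}$ is bounded and tends to zero at $\pm\infty$. Uniqueness follows from the homogeneous case. ∎

We have also shown that
$$S=\tau^*\Omega_+^*\Omega_-\tau,\qquad\text{and}\qquad v\text{ is complete}\iff\mathcal N_+=\mathcal N_-=0. \tag{8}$$

## 3. The Hilbert–Schmidt property

The next proposition is used both for quantization and for the proof of non-unitarity. Its proof adapts the superadiabatic projections of Nenciu [14].

**Proposition 3.** The norm limits $\Gamma_\pm=\lim_{t\to\pm\infty}U(0,t)\,\epsilon\,U(t,0)$ exist. They satisfy $\Gamma_\pm\Omega_\pm=\Omega_\pm\epsilon$, and $\Gamma_+-\Gamma_-$ is Hilbert–Schmidt.

*Proof.* Write $A^{\rm d}=P_+AP_++P_-AP_-$ and $A^{\rm o}=A-A^{\rm d}$. Let $A\in\mathcal A^k$. Since $|\omega(p)-\omega(p')|\le|p-p'|$,
$$[H_0,A^{\rm d}]\in\mathcal A^k. \tag{9}$$
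Divide the kernel of $P_+AP_--P_-AP_+$ by $1+\omega(p)+\omega(p')$. This gives an off-diagonal $Z$ with
$$Z\in\mathcal A^{k+1},\qquad[H_0,Z]-A^{\rm o}\in\mathcal A^{k+1}. \tag{10}$$

Let $\mathcal D=\partial_t+i[H_0+V,\,\cdot\,]$. We claim that for each $k$ there is $P\in P_++\mathcal A^1$ such that
$$\mathcal DP\in\mathcal A^k,\qquad Q:=P^2-P\in\mathcal A^{k+1}.$$
For $k=0$, take $P=P_+$. Suppose the claim holds for $k$. Modulo $\mathcal A^{k+1}$,
$$\mathcal DQ=P\,\mathcal DP+(\mathcal DP)P-\mathcal DP\equiv P_+(\mathcal DP)P_+-P_-(\mathcal DP)P_- .$$
By (9), $(\mathcal DQ)^{\rm d}\in\mathcal A^{k+1}$. Hence $(\mathcal DP)^{\rm d}\in\mathcal A^{k+1}$. Also, $[P,Q]=0$ implies $Q^{\rm o}\in\mathcal A^{k+2}$.

Use (10) to choose an off-diagonal $Z\in\mathcal A^{k+1}$ with $i[H_0,Z]+(\mathcal DP)^{\rm o}\in\mathcal A^{k+1}$, and set
$$P'=P+Z-P_+QP_++P_-QP_- .$$
Then $\mathcal DP'\in\mathcal A^{k+1}$ by (9), and $P'^2-P'\equiv Q-Q^{\rm d}\equiv0$ modulo $\mathcal A^{k+2}$. This proves the claim.

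Take $k=d+2$. The derivative of $U(0,t)P(t)U(t,0)$ is $U(0,t)(\mathcal DP)U(t,0)$, whose Hilbert–Schmidt norm is integrable by (A3). By (A2), $\|P(t)-P_+\|\to0$. So the limits exist and their difference is Hilbert–Schmidt. The intertwining relation follows from $[\epsilon,H_0]=0$. ∎

**Proof of Theorem A(2).** By (8), $S$ is a contraction, and it is unitary if $v$ is complete. Moreover
$$[\epsilon,S]=\tau^*\Omega_+^*(\Gamma_+-\Gamma_-)\Omega_-\tau$$
is Hilbert–Schmidt. Implementability follows from [11]. ∎

## 4. Scalar potentials and weak potentials

### 4.1 Proof of Theorem A(3)

For nonzero vectors $a,a'$,
$$\big|\,a/|a|-a'/|a'|\,\big|\le2\min\big(1,\ |a-a'|/|a'|\big). \tag{11}$$
Hence $\epsilon(p)$ and $\epsilon(p')$ both differ from $\alpha\cdot p/|p|$ by at most $C\langle p-p'\rangle/\langle p\rangle$. If $v$ anticommutes with the $\alpha^j$, it follows that $\epsilon V+V\epsilon\in\mathcal A^1$. Thus $V^{\rm d}\in\mathcal A^1$.

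By (10), there is $Z\in\mathcal A^1$ with $V-[H_0,Z]\in\mathcal A^1$. Every solution $\psi(t)=U(t,0)\psi_0$ then satisfies
$$(i\partial_t-H_0)(1+Z)\psi=(V-[H_0,Z]+ZV+i\partial_tZ)\psi=O(|t|^{-1}).$$
Since $\|Z(t)\|=O(|t|^{-1})$, we get $\psi(t+h)-e^{-ihH_0}\psi(t)\to0$ for each fixed $h$. Lemma 2(b) gives $\mathcal N_\pm=0$. ∎

### 4.2 Proof of Theorem A(4)

We use Kato's smoothness method [15]. Define
$$(\mathcal Zu)(t)=\rho_te^{-itH_0}u,\qquad(\mathcal K_{t_0}g)(t)=\rho_t\int_{t_0}^te^{-i(t-s)H_0}\rho_s\,g(s)\,ds .$$
For each fixed $p$, $\int\rho_t^2\,dt=\pi$. So, as maps into $L^2(\mathbb R,\mathcal H)$, they satisfy $\|\mathcal Z\|=\sqrt\pi$ and $\|\mathcal K_{t_0}\|\le\pi$.

Put $V^\sharp=\rho^{-1}V\rho^{-1}$ and $\kappa=\sup_t\|V^\sharp(t)\|$. For the potential $\lambda v$, Duhamel's formula reads
$$\rho\psi=\mathcal Ze^{it_0H_0}\psi(t_0)-i\lambda\,\mathcal K_{t_0}V^\sharp\rho\psi. \tag{12}$$
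Suppose $\pi\kappa|\lambda|<1$. Applying (12) on finite intervals containing $t_0$ gives
$$\|\rho\psi\|_{L^2}\le\sqrt\pi\,(1-\pi\kappa|\lambda|)^{-1}\|\psi(t_0)\|. \tag{13}$$
By Lemma 2(a), $\mathcal N_\pm=0$. We also have
$$e^{itH_0}\psi(t)-e^{it_0H_0}\psi(t_0)=-i\lambda\,\mathcal Z^*\mathbf 1_{[t_0,t]}V^\sharp\rho\psi. \tag{14}$$
Letting $t_0\to-\infty$ and $t\to\infty$ in (12) and (14) yields
$$S(\lambda v)=1-i\lambda\,\tau^*\mathcal Z^*V^\sharp(1+i\lambda\mathcal K_{-\infty}V^\sharp)^{-1}\mathcal Z\tau .$$
Expanding the inverse gives the norm-convergent Born series.

Thus $S(\lambda v)=1-i\lambda B+O(\lambda^2)$, where $B=\tau^*\mathcal Z^*V^\sharp\mathcal Z\tau$ is bounded and self-adjoint. For Schwartz $u,u'$ and $\Phi_u(t)=e^{-itH_0}u$,
$$\langle u,Bu'\rangle=\int\Phi_u^\dagger\,(v\star\Phi_{u'})\,dt\,dx .$$
By (4), the kernel of $P_+BP_-$ is bounded by $C|\hat v(-\omega(p)-\omega(p'),\,p-p')|$, which is square integrable. The normal-ordered second quantization $X(v)$ of $B$ therefore has the stated property, by [12]. ∎

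### 4.3 The Klein–Gordon field

Let $m>0$ and let $w$ be any real Schwartz function. Describe complex solutions of $(\Box+m^2)\Phi+w\star\Phi=0$ by
$$\Psi=2^{-1/2}\big(\omega^{1/2}\Phi+i\omega^{-1/2}\partial_t\Phi,\ \ \omega^{1/2}\Phi-i\omega^{-1/2}\partial_t\Phi\big).$$
In this subsection only, $\mathcal H=L^2(\mathbb R^d,\mathbb C^2)$, $\epsilon=\operatorname{diag}(1,-1)$ and $H_0=\epsilon\omega$.

**Theorem D.** Every bounded solution is free at both ends, and both asymptote maps are bijections onto $\mathcal H$. The scattering operator is bounded and invertible, satisfies $S^*\epsilon S=\epsilon$, and is unitarily implementable in the bosonic Fock space.

*Proof.* Let $V_w$ be the operator (4) formed with $w$. Then $\psi=\mathcal T\Psi$ satisfies (3) with
$$V=\tfrac12\,\omega^{-1/2}V_w\,\omega^{-1/2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\in\mathcal A^1 .$$
Since $\epsilon V$ is self-adjoint, the propagator preserves $\langle\cdot,\epsilon\,\cdot\rangle$.

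By (A2), there is $T$ with $\pi\|V^\sharp(t)\|\le1/2$ for $|t|\ge T$. Apply (13) and (14) on each of these two half-lines. They show that $U(t,s)$ is uniformly bounded and that $e^{itH_0}U(t,0)$ converges strongly at both ends. Cook's argument again gives $\Omega_\pm$, and these limits are $\Omega_\pm^{-1}$.

The proofs of Lemma 1 and Proposition 3 need only uniform boundedness of $U$, not unitarity. Estimate (5) therefore gives the claims about asymptotes, with $S=\tau^*\Omega_+^{-1}\Omega_-\tau$. Proposition 3 shows that $[\epsilon,S]$ is Hilbert–Schmidt. For a bounded invertible $S$ with $S^*\epsilon S=\epsilon$, this is Shale's criterion for implementability [16]. ∎

## 5. Runaway solutions in four dimensions

From now on we consider the Dirac equation and assume (2).

### 5.1 The accelerated frame

On $\mathcal H$ put
$$q^0=-p_3,\qquad q^3=x^3,\qquad q^1=x^1-\tfrac b2p_2,\qquad q^2=x^2+\tfrac b2p_1,$$
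$$Y^1=x^1+\tfrac b2p_2,\qquad Y^2=x^2-\tfrac b2p_1 .$$
Then $[q^\mu,q^\nu]=i\theta^{\mu\nu}$, $[q^\mu,Y^j]=0$ and $[Y^1,Y^2]=-ib$. A metaplectic transformation identifies $\mathcal H$ with $\mathfrak h\otimes L^2(\mathbb R)$ and preserves Schwartz spaces. The $q^\mu$ act on $\mathfrak h$ as in Section 1, and the $Y^j$ act on the second factor.

A *Schwartz operator* is an operator on $\mathfrak h$ with Schwartz kernel. Weyl quantization is a topological isomorphism from Schwartz symbols onto Schwartz operators, and Hermitian symbols correspond to self-adjoint operators [17].

Evaluating (4) on plane waves shows that $V(t)=v(t+q^0,q^1,q^2,q^3)$. Hence $\phi(t)=e^{-itx^3}\psi(t)$ satisfies $\|V(t)\psi(t)\|=\|v(q)\phi(t)\|$ and
$$i\partial_t\phi=(t\alpha^3+F+G)\phi,\qquad G=\alpha^1p_1+\alpha^2p_2+m\beta+(v-v_\parallel)(q). \tag{15}$$
Here $F$ commutes with $\alpha^3$, and $G$ anticommutes with it. Since $p_1=(q^2-Y^2)/b$ and $p_2=(Y^1-q^1)/b$,
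$$G^2=b^{-2}|Y|^2+G_1Y^1+G_2Y^2+G_3. \tag{16}$$
Each $G_j$ is a matrix polynomial in $q$ plus a Schwartz operator.

### 5.2 The operators $F_\pm$

Fix $\sigma=\pm1$ and $E\in\mathbb R$. Let $W$ be the restriction of $v_\parallel(q)$ to $\mathfrak h_\sigma$, and put $\Theta=\sigma y^2/2+Ey$. Then
$$F_\sigma-E=e^{i\Theta}(-i\partial_y)e^{-i\Theta}+W .$$
In particular, $F_\sigma$ is self-adjoint and the Schwartz space is a core. Define
$$Rf=ie^{i\Theta}\int_{-\infty}^ye^{-i\Theta}f\,dy',\qquad\mathcal If=\int_{\mathbb R}e^{-i\Theta}f\,dy .$$
Let $\mathfrak h^{s}=\langle y\rangle^{-s}\mathfrak h_\sigma$. The maps $R:\mathfrak h^1\to\mathfrak h^{-1}$ and $\mathcal I:\mathfrak h^1\to L^2_z$ are bounded and depend norm-continuously on $E$. The map $W:\mathfrak h^{-1}\to\mathfrak h^1$ is compact and takes Schwartz values. If $f$ is Schwartz and $\mathcal If=0$, then $Rf=R^*f$ is Schwartz.

**Lemma 4.**

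(a) The space $\ker(F_\sigma-E)$ is finite dimensional and consists of Schwartz functions. It is the set of $\xi\in\mathfrak h^{-1}$ with
$$\xi=-RW\xi,\qquad\mathcal IW\xi=0. \tag{17}$$

(b) Let $g\in\mathfrak h_\sigma$ be Schwartz and orthogonal to this kernel. There are Schwartz functions $g_L$, smooth in $L\ge1$, such that
$$\|(F_\sigma-E)g_L-g\|=O(L^{-1/2}),\qquad\|Q\,(L\partial_L)^ng_L\|=O(L^{j+1/2})$$
for every $n\ge0$ and every monomial $Q$ of degree $j$ in the $q^\mu$.

*Proof.* (a) If $\xi$ is in the kernel, then $\partial_y(e^{-i\Theta}\xi)=-ie^{-i\Theta}W\xi$ is Schwartz. Square integrability forces the limits of $e^{-i\Theta}\xi$ at $y=\pm\infty$ to vanish, which is (17). Conversely, (17) makes $\xi$ a Schwartz element of the kernel. The dimension is finite because $RW$ is compact.

(b) Let $\mathcal R\subset\mathfrak h^1$ consist of the vectors
$$(1+WR)f+We^{i\Theta}c,\qquad f\in\mathfrak h^1,\quad c=c(z)\text{ Schwartz}.$$
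This subspace contains the range of the Fredholm operator $1+WR$, so it is closed. If $\xi\in\mathfrak h^{-1}$ annihilates $\mathcal R$, then $\mathcal IW\xi=0$ and $\xi=-R^*W\xi=-RW\xi$. By (a), $\xi$ is in the kernel, so it annihilates $g$. Hence $g\in\mathcal R$.

With the corresponding $f$ and $c$, put $g_\infty=Rf+e^{i\Theta}c$. Then $(F_\sigma-E)g_\infty=g$, and $f=g-Wg_\infty$ is Schwartz. Consequently $|Qg_\infty|\le C_M\langle y\rangle^j\langle z\rangle^{-M}$.

Choose $\chi\in C_c^\infty(\mathbb R)$ equal to 1 near 0. Put $\chi_L=\chi(y/L)$ and $g_L=\chi_Lg_\infty$. The second estimate is immediate. The first follows from
$$(F_\sigma-E)g_L-g=-iL^{-1}\chi'(y/L)\,g_\infty+(\chi_L-1)f+W(\chi_L-1)g_\infty .\qquad∎$$

### 5.3 An eigenvalue produces runaway solutions

**Proposition 5.** If $F_\sigma$ has an eigenvalue $E$, then $\mathcal N_+$ and $\mathcal N_-$ are both infinite dimensional.

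*Proof.* Let $\Pi$ be the eigenprojection of $F_\sigma$ at $E$. By (16), the operator $\Pi G^2\Pi$ on $\operatorname{Ran}\Pi\otimes L^2(\mathbb R)$ is the harmonic oscillator $b^{-2}|Y|^2$ plus a symmetric matrix polynomial of degree at most one in $Y$. It is therefore self-adjoint with compact resolvent. Iterating the eigenvalue equation shows that its eigenvectors are Schwartz.

Take a normalized eigenvector $\xi_*$ with eigenvalue $\mu$, and put $g=(G^2-\mu)\xi_*$. This vector lies in the block $\alpha^3=\sigma$, satisfies $\Pi g=0$, and is a finite sum of tensor products of Schwartz vectors. We may take each first factor orthogonal to $\operatorname{Ran}\Pi$. Applying Lemma 4(b) to these factors defines $g_L$.

For $|t|\ge1$, put $L=|t|^{1/10}$ and
$$\xi(t)=|t|^{-i\sigma\mu/2}\Big(\xi_*-\frac\sigma{2t}\,g_L\Big),\qquad\mathsf D=-i\partial_t+F-E .$$
Any product of at most three factors $\mathsf D,G$, applied to the term containing $g_L$, has norm $O(|t|^{-1}L^{7/2})=o(1)$. So every such product applied to $\xi$ is bounded. Furthermore,
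$$\Big(\mathsf D+\frac\sigma{2t}G^2\Big)\xi=|t|^{-i\sigma\mu/2}\,\frac\sigma{2t}\big(g-(F-E)g_L\big)+O(t^{-2}L^{5/2})=O(|t|^{-21/20}).$$

Define
$$\xi_1=\frac\sigma{2t}G\xi,\qquad\xi_2=\frac\sigma{2t}\mathsf D\xi_1,\qquad\varphi=\xi+\xi_1+\xi_2 .$$
Both $\xi_1$ and $\xi_2$ lie in the block $\alpha^3=-\sigma$. Therefore $t(\alpha^3-\sigma)\varphi=-G\xi-\mathsf D\xi_1$, and
$$\big(\mathsf D+G+t(\alpha^3-\sigma)\big)\varphi=\Big(\mathsf D+\frac\sigma{2t}G^2\Big)\xi+(\mathsf D+G)\xi_2=O(|t|^{-21/20}).$$
Thus $e^{-i(\sigma t^2/2+Et)}\varphi$ solves (15) up to an integrable error.

By Duhamel's formula, for each sign there is an exact solution with
$$\|\phi(t)-c(t)\xi_*\|\to0\quad(t\to\pm\infty),\qquad|c(t)|=1 .$$
The momentum distribution of $\psi(t)=e^{itx^3}\phi(t)$ leaves every compact set. Hence $e^{itH_0}\psi(t)\rightharpoonup0$, which means $\psi_0\in\mathcal N_\pm$. By unitarity, orthonormal eigenvectors $\xi_*$ give orthonormal vectors $\psi_0$. There are infinitely many of them. ∎

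### 5.4 Local decay without eigenvalues

We first control the transverse momentum. Write $|q_\perp|^2=(q^1)^2+(q^2)^2$. The angular momentum
$$J=x^1p_2-x^2p_1-\tfrac i2\alpha^1\alpha^2=\frac{|Y|^2-|q_\perp|^2}{2b}-\tfrac i2\alpha^1\alpha^2$$
commutes with the Hamiltonian in (15) when $v=0$. The commutator $[J,v(q)]$ is a Schwartz operator, hence bounded. So solutions with Schwartz data satisfy
$$\|J\phi(t)\|\le C\langle t\rangle. \tag{18}$$
Put $\Lambda=1+y^2+|q_\perp|^2$. The operators $\Lambda$, $|Y|^2$ and $J$ commute. As quadratic forms,
$$|Y|^2\le C\Lambda\langle J\rangle,\qquad\omega^2\le C\Lambda\langle J\rangle. \tag{19}$$
If $A$ is a Schwartz operator, then $A\Lambda^{1/2}$ is bounded. For Schwartz data, (18) and (19) therefore give
$$\|AY^j\phi(t)\|\le C\langle t\rangle^{1/2}. \tag{20}$$

Let $\pi_\sigma=\frac12(1+\sigma\alpha^3)$ and $\epsilon_t=e^{-itx^3}\epsilon\,e^{itx^3}$.

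**Proposition 6.** Let $\phi$ be a solution of (15) with values in $\mathcal H$, and let $A$ be a Schwartz operator.

(a) $\|A(\epsilon_t\mp\alpha^3)\phi(t)\|\to0$ as $t\to\pm\infty$.

(b) If $F_\sigma$ has no eigenvalue, then $\displaystyle\frac1T\int_T^{2T}\|A\pi_\sigma\phi(\pm t)\|^2dt\to0$ as $T\to\infty$.

*Proof.* By density and unitarity, we may assume that $\phi(0)$ is Schwartz.

(a) The operator $\Delta=\epsilon_t\mp\alpha^3$ is self-adjoint and commutes with $J$. It is a matrix function of $p$, bounded by $2\omega(p)/|t|$ because of (11). By (19), $\|\Delta(\Lambda\langle J\rangle)^{-1/2}\|\le C/|t|$. Taking the adjoint and using (18),
$$\|\Lambda^{-1/2}\Delta\phi\|=\|(\Lambda\langle J\rangle)^{-1/2}\Delta\,\langle J\rangle^{1/2}\phi\|=O(|t|^{-1/2}).$$

(b) Call an operator *affine* if it has the form $K_0+K_1Y^1+K_2Y^2$ with Schwartz operators $K_j$. By (20), its expectation in $\phi(t)$ is $O(|t|^{1/2})$.

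Let $K$ be a Schwartz operator on $\mathfrak h_\sigma$, extended by zero, and put $K'=\frac12\alpha^3[G,K]$. Then
$$[\alpha^3,K']=[G,K],\qquad[G,K']=-\tfrac12\alpha^3[G^2,K].$$
The operators $K'$ and $[F,K']$ are affine. So is $[G,K']$, because the term $|Y|^2$ in (16) commutes with $K$. Equation (15) now gives
$$\frac d{dt}\big\langle\phi,(K-t^{-1}K')\phi\big\rangle=i\langle\phi,[F,K]\phi\rangle+O(|t|^{-1/2}).$$
The expectation being differentiated is bounded. Hence the averages
$$\mu_T(M)=\frac1T\int_T^{2T}\langle\phi(\pm t),M\phi(\pm t)\rangle\,dt$$
satisfy $\mu_T([F,K])\to0$.

The $\mu_T$ are uniformly bounded positive functionals on the compact operators on $\mathfrak h_\sigma$. Any weak-$*$ limit point is therefore a positive trace-class operator $\varrho$ with $\operatorname{tr}\varrho[F_\sigma,K]=0$. Taking $K=|f\rangle\langle f'|$ gives
$$\langle f',\varrho F_\sigma f\rangle=\langle F_\sigma f',\varrho f\rangle$$
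for all Schwartz $f,f'$. These form a core, so $\varrho$ commutes with $e^{isF_\sigma}$.

If $\varrho\ne0$, it has a nonzero finite-dimensional eigenspace. This space is invariant under $e^{isF_\sigma}$, so it contains an eigenvector of $F_\sigma$, contrary to assumption. Thus every limit point is zero, and $\mu_T(\pi_\sigma A^*A\pi_\sigma)\to0$. ∎

## 6. Proofs of Theorem B and Corollary C

**Proof of B(1).** If either operator has an eigenvalue, Proposition 5 and (8) show that $v$ is not complete. If neither has one, Proposition 6(b) shows that the time averages of $\|V\psi\|=\|v(q)\phi\|$ tend to zero for every solution. Lemma 2(b) then gives $\mathcal N_\pm=0$. ∎

**Proof of B(2).** Suppose $F_\sigma$ has an eigenvalue and $F_{-\sigma}$ has none. We first show that
$$\Gamma_\pm=\pm\sigma\quad\text{on }\mathcal N_\pm. \tag{21}$$
The self-adjoint involution $\Gamma_\pm$ preserves $\operatorname{Ran}\Omega_\pm$, and hence $\mathcal N_\pm$. It suffices to show that $\psi_0\in\mathcal N_\pm$ and $\Gamma_\pm\psi_0=\mp\sigma\psi_0$ imply $\psi_0=0$.

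For such a vector, the definition of $\Gamma_\pm$ gives $(\epsilon_t\pm\sigma)\phi(t)\to0$. By Proposition 6(a), $v(q)(\alpha^3+\sigma)\phi(t)\to0$, that is, $v(q)\pi_\sigma\phi(t)\to0$. By Proposition 6(b), $\|v(q)\pi_{-\sigma}\phi(t)\|$ tends to zero in time average. Lemma 2(b) gives $\psi_0=0$, which proves (21).

Let $n_\pm$ be the orthogonal projections onto $\mathcal N_\pm$. By (21),
$$n_-(\Gamma_+-\Gamma_-)n_+=2\sigma\,n_-n_+ .$$
Proposition 3 therefore shows that $n_-n_+$ is Hilbert–Schmidt. By Proposition 5, $\mathcal N_+$ contains an infinite orthonormal sequence $f_k$, and then $n_-f_k\to0$. Put $u_k=\tau^*\Omega_-^*f_k$. Since $\Omega_-\Omega_-^*=1-n_-$ and $\Omega_+^*f_k=0$,
$$\|u_k\|^2=1-\|n_-f_k\|^2\to1,\qquad Su_k=-\tau^*\Omega_+^*n_-f_k\to0 .\qquad∎$$

**Proof of B(3).** Let $\mathcal B_n$ be the set of $v$ such that, for some $|\lambda|\le n$, one of the operators $F_\pm$ formed with $\lambda v$ has an eigenvalue in $[-n,n]$. By B(1), it suffices to show that each $\mathcal B_n$ is closed and that the complement of their union is dense.

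*Closedness.* Let $v_j\to v$ with $v_j\in\mathcal B_n$. Normalize the corresponding eigenvectors $\xi_j$ in $\mathfrak h^{-1}$. Along a subsequence, $\sigma$ is constant, $\lambda_j$ and $E_j$ converge, and $\xi_j\rightharpoonup\xi$. By compactness, $W_j\xi_j\to W\xi$ in $\mathfrak h^1$. By (17), $\xi_j\to\xi$ in norm. So $\xi$ is nonzero and satisfies (17), and $v\in\mathcal B_n$.

*Density.* Truncating Hermite expansions approximates $v(q)$, in the Schwartz topology, by operators
$$\sum_{j,k\le r}|f_j\rangle\langle f_k|\otimes M_{jk},\qquad M_{jk}=M_{kj}^*\in\mathfrak m+i\mathfrak m,$$
where the $f_j$ are products of Hermite functions in $y$ and $z$. The symbol of such a sum is $\mathfrak m$-valued for any choice of Schwartz functions $f_j$.

Replace $f_j$ by $f_j+\delta\,e^{-y^2/2}h_j(z)$. Here $\delta>0$ is small, and the $h_j$ are distinct Hermite functions that did not occur before. Since $\int e^{-i\Theta-y^2/2}dy\ne0$, the functions $\mathcal If_j$ are now linearly independent for every $\sigma$ and $E$. Thus, at every coupling, $\mathcal IW\xi=0$ forces $W\xi=0$. Then (17) gives $\xi=0$. ∎

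**Proof of Corollary C.** Let
$$\eta=\pi^{-1/2}e^{-(y^2+z^2)/2},\qquad f=(q^3-q^0-1)\eta=\big((i-1)y-1\big)\eta .$$
The Weyl symbol of $|\eta\rangle\langle\eta|$ is $g=4e^{-t^2-|x|^2}$. With $\ell=x_3-t-1$, the symbol of $|f\rangle\langle f|$ is
$$\ell\star g\star\ell=\ell^2g+\tfrac14(\partial_t+\partial_3)^2g=\big(\ell^2+(t+x_3)^2-1\big)g=A_0 .$$
So for $v=\lambda A_0$, the operator $F_\sigma$ consists of two copies of $q^3-\sigma q^0+\lambda|f\rangle\langle f|$.

By (17), an eigenvalue $E$ requires $\mathcal If=0$. A Gaussian integration gives
$$\mathcal If=\Big(\frac{(1+i)E}{1+i\sigma}-1\Big)\,\mathcal I\eta,\qquad\mathcal I\eta\ne0 .$$
For $\sigma=-1$, the factor is $iE-1$. Hence $F_-$ never has an eigenvalue.

For $\sigma=+1$, the factor is $E-1$. At $E=1$, the eigenvalue equation is equivalent to $\xi=-\lambda\langle f,\xi\rangle\eta$. Since $\langle f,\eta\rangle=-1$, it has a nonzero solution exactly when $\lambda=1$. The corollary now follows from Theorems A(2), B(1) and B(2). ∎

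*Remark.* Cook's estimate is locally uniform in $\lambda$, so $S(\lambda v)$ is weakly continuous in $\lambda$. The failure at $\lambda=1$ therefore cannot be removed by defining $S$ there as a limit of its unitary neighbours.
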